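\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}{Convention}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\WLO}{WLO}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gleam}{gleam}
\DeclareMathOperator{\Image}{Image}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\ct}{{\mathfrak t}}
\newcommand{\cG}{{\mathfrak g}}
\newcommand{\ck}{{\mathfrak k}}
\newcommand{\cg}{c_{\cG}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
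\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Waff}{\cW_{\mathrm{aff}}}

\begin{document}

\title{From simplicial Chern-Simons theory to the shadow invariant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hahn defined a finite-dimensional version $\WLO_{rig}(L)$ of the Wilson loop observables of non-Abelian Chern-Simons theory on $\Sigma\times S^1$. He showed that it equals the normalized shadow invariant $|L|/|\emptyset|$ if the ribbons of $L$ project to disjoint, embedded, null-homotopic annuli in $\Sigma$. We give a short, self-contained proof of this theorem. Once the gauge field is split in a way adapted to $L$, the non-Abelian integral becomes a case of Fourier inversion, like the Abelian one. No moments, covariances or analytic continuation are needed.
\end{abstract}

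\section{Introduction}
\label{sec1}

In \cite{HaI} Hahn discretized the Chern-Simons path integral on $\Sigma\times S^1$ in the torus gauge of Blau and Thompson \cite{BlTh}. Like Adams \cite{Ad} in the Abelian case, he used a pair of dual cell complexes. His main result (Theorem 6.4 in \cite{HaI} = Theorem 3.5 in \cite{HaII} = Theorem \ref{main} below) identifies the resulting observables, for a class of links without crossings, with Turaev's shadow invariant \cite{Tu}. Our aim is to give a simpler proof of this result.

The observables are defined by two nested oscillatory integrals, and the proof in Secs 4 and 5 of \cite{HaII} treats these by different methods. The outer, Abelian integral produces a delta function. For the inner, non-Abelian integral a calculus of oscillatory Gaussian moments is set up. It consists of an algebra of entire integrands, an existence theorem for their integrals, a Wick formula obtained by analytic continuation, and the termwise integration of power series. The relevant covariances are then shown to vanish. The final comparison with the shadow invariant is sketched, with a reference to de Haro and Hahn \cite{dHH} for the details. The later paper \cite{HaT} on torus knots takes its results on oscillatory integrals from \cite{HaII}, and the review \cite{HaR} only outlines the rigorous theory. We know of no other proof.

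The proof below does without the moment calculus. The quadratic part of the action couples each edge only to its dual edge, and a link without crossings never runs along both. So we can pick from every dual pair an edge which the link avoids. The field on the chosen edges is a Lagrange multiplier, and integrating it out sets the field on the other edges to zero. Thus \emph{one} Fourier inversion formula evaluates both integrals, and the non-Abelian integrand only has to be bounded and continuous. The local picture which justifies this choice of edges also yields the jumps of the Abelian field and the Euler characteristics in the state sum.

The other ingredients are shortened forms of known arguments. The inversion formula is a variant of Propositions 4.11 and 4.12 in \cite{HaII}, which are used there for the outer integral only. The reduction of that integral to a sum over weights goes back to \cite{BlTh}. The step functions come from \cite{HaA,HaII}, and the idea of obtaining fusion coefficients by summing over the affine Weyl group comes from \cite{dHH}. We prove everything we use, apart from textbook facts about root systems, surfaces and Fourier analysis.

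The plan of the paper is this. Sec.~\ref{sec2} contains Hahn's definitions and the statement of the theorem. In Sec.~\ref{sec3} we prove the inversion formula and in Sec.~\ref{sec4} the theorem. Sec.~\ref{sec5} adds a few comments. Part \ref{appA} of the Appendix lists the Lie theoretic notation, and part \ref{appB} gives the formula for the shadow invariant.

\section{The simplicial Wilson loop observables}
\label{sec2}

The definitions in this section are those of Sec.~3 in \cite{HaII}, with the modifications (Mod1) and (Mod2) made there already built in. We fix a simple, simply-connected, compact Lie group $G$, numbers $k,N\in\bN$, and a closed, connected, oriented surface $\Sigma$.

\subsection{The simplicial setup}

Let $K_1=\cK$ be a finite polyhedral cell decomposition of $\Sigma$ and $K_2$ its dual. We call the edges of $K_1$ and $K_2$ \emph{long edges}. For an oriented long edge $e$, let $e^*$ be the dual long edge, oriented so that it crosses $e$ from right to left. The crossing point is called a \emph{midpoint}.

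Superimposing $K_1$ and $K_2$ gives a complex $q\cK$. Its vertices are the vertices of $K_1$, the vertices of $K_2$, and the midpoints. Its edges are the halves of the long edges. Its faces are tetragons in which one diagonal joins two midpoints and the other joins a vertex of $K_1$ to a vertex of $K_2$. Thus every edge of $q\cK$ contains one midpoint, every face contains two, and every midpoint lies on four edges and four faces.

The circle $S^1$ is replaced by the cyclic graph $\bZ_N$. A \emph{closed simplicial ribbon} $R$ in $q\cK\times\bZ_N$ is a cyclic sequence of tetragons $F_1,\dots,F_n$ of this complex which form an embedded band. Each $F_\nu$ meets its two neighbors in two opposite sides, which we call \emph{rungs}. Its other two sides $l_\nu,l'_\nu$ are oriented by the cyclic order.

We fix a link $L=(R_1,\dots,R_m)$ of disjoint ribbons, where $R_j$ is colored by an irreducible representation $\rho_j$ of $G$ with highest weight $\lambda_j$. We also fix a vertex $\sigma_0$ of $q\cK$ outside the projection of $L$ to $\Sigma$.

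\subsection{The basic spaces}

On $\Map(\bZ_N,C^1(q\cK,\cG))$ we use the scalar product
$$\ll A,A'\gg\ =\frac1N\sum_{t\in\bZ_N}\sum_{h}\langle A(t)(h),A'(t)(h)\rangle,$$
where $h$ runs through the edges of $q\cK$. Let $\cA^\perp$ be the subspace of those $A$ which agree on the two halves of every oriented long edge $e$. We write $A(e)\in\Map(\bZ_N,\cG)$ for the common value. With $H:=\{f\in\Map(\bZ_N,\cG)\mid\sum_tf(t)\in\ck\}$, the space $\cA^\perp$ is the orthogonal sum of
\begin{align*}
\check\cA^\perp&:=\{A\in\cA^\perp\mid A(e)\in H\text{ for all }e\},\\
\cA^\perp_c&:=\{A\in\cA^\perp\mid A(e)\text{ is constant and $\ct$-valued for all }e\}.
\end{align*}
We give $C^0(q\cK,\ct)$ its standard scalar product. Its subspace $\cB_0$ consists of those $B$ which are constant on the faces containing $\sigma_0$ and \emph{affine} on every face. Here ``affine'' means that the sum of $B$ over the two ends of a diagonal is the same for both diagonals.

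\subsection{Definition of $S^{disc}_{CS}(A,B)$ and $\Hol^{disc}_R(A,B)$}

For $b\in\ct$ let $U_b$ be the orthogonal operator on $\Map(\bZ_N,\cG)$ given by $(U_bf)(t)=e^{\ad(b)/N}f(t+1)$. Let $A\in\cA^\perp$ and $B\in\cB_0$. For a long edge $e$ with midpoint $x$ set
\begin{equation}\label{eqL}
(\star A)(e):=A(e^*),\qquad
(L^{(N)}(B)A)(e):=\begin{cases}N(U_{B(x)}-1)A(e)&\text{for $e$ in $K_1$,}\\ N(1-U_{B(x)}^{-1})A(e)&\text{for $e$ in $K_2$.}\end{cases}
\end{equation}
With $d$ denoting the coboundary operator of $q\cK$, the action is
\begin{equation}\label{eqS}
S^{disc}_{CS}(A,B):=\pi k\ll A,\star L^{(N)}(B)A\gg+\,2\pi k\ll\star A,dB\gg .
\end{equation}
The first term vanishes for $A\in\cA^\perp_c$ and the second for $A\in\check\cA^\perp$.

\begin{remark}
Eq.~\eqref{eqL} makes the orientation convention for $\star$ explicit. It is the one for which $\ll A,\star A'\gg$ corresponds to $\int_\Sigma\langle A\wedge A'\rangle$, as is required for the two formulas for the continuum action in Secs 2.2 and 2.3 of \cite{HaII} to agree. Changing the sign of $\star$ amounts to reversing the orientation of $\Sigma$.
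\end{remark}

Let $\omega$ be the 1-cochain on $q\cK\times\bZ_N$ which takes the value $A(t)(h)$ on the horizontal edge $h\times\{t\}$ and the value $B(x)/N$ on the vertical edge $\{x\}\times[t,t+1]$. Set
\begin{align}
\label{eqHol}\Hol^{disc}_R(A,B)&:=\prod_{\nu=1}^n\exp\bigl(\tfrac12\omega(l_\nu)+\tfrac12\omega(l'_\nu)\bigr),\\
W_L(A,B)&:=\prod_{j=1}^m\Tr_{\rho_j}\bigl(\Hol^{disc}_{R_j}(A,B)\bigr).
\end{align}

\subsection{Definition of $\WLO_{rig}(L)$}

Let $1^{(s)}:\ct\to[0,1]$, $s>0$, be smooth $\Waff$-invariant functions with support in $\ct_{reg}$ which converge pointwise to $1_{\ct_{reg}}$ as $s\to0$. Let
$$\delta(b):=\prod_{\alpha\in\cR_+}2\sin(\pi\langle\alpha,b\rangle),\qquad\text{so that}\qquad\delta(b)^2=\det\bigl(1_\ck-e^{\ad(b)}|_\ck\bigr).$$
With the improper integral $\int_\sim$ of Definition \ref{def} below, one sets
\begin{multline}\label{eqWLO}
\WLO^{disc}_{rig}(L):=\lim_{s\to0}\sum_{y\in\Gamma}\int_\sim\Bigl(\prod_x1^{(s)}(B(x))\,\delta(B(x))\Bigr)\\
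\times\Bigl[\int_\sim W_L(\check A+A_c,B)\,e^{iS^{disc}_{CS}(\check A,B)}D\check A\Bigr]
e^{-2\pi ik\langle y,B(\sigma_0)\rangle}\,e^{iS^{disc}_{CS}(A_c,B)}\,DA_c\,DB .
\end{multline}
Here $x$ runs through the vertices of $q\cK$. The inner integral is over $\check\cA^\perp$ and the outer one over $\cA^\perp_c\oplus\cB_0$. As in \cite{HaII}, the outer integrand is read as $0$ wherever one of the cutoff factors vanishes. Finally,
$$\WLO_{rig}(L):=\WLO^{disc}_{rig}(L)\big/\WLO^{disc}_{rig}(\emptyset),$$
where the denominator is given by Eq.~\eqref{eqWLO} with $W_L$ replaced by $1$.

\subsection{The main result}
\label{subsec2.5}

Project the faces of $R_j$ to $\Sigma$ and discard those which collapse to edges. This gives the reduced projection $R^j_\Sigma$, regarded as a map $[0,1]\times S^1\to\Sigma$. The hypotheses on $L$ are:
\begin{description}
\item[(NCP)'] The maps $R^j_\Sigma$ are embeddings with pairwise disjoint images.
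\item[(NH)'] Every $R^j_\Sigma$ is null-homotopic.
\end{description}
We refer to the images as \emph{the annuli}. Let $c_j$ be the oriented core curve of the $j$-th annulus. It crosses each rung of the annulus once and meets no other edge of $q\cK$. The components $Y$ of $\Sigma\setminus\bigcup_jc_j$ are called \emph{regions}. We write $Y_j^+$ and $Y_j^-$ for the regions on the left and on the right of $c_j$, and $n_j$ for the winding number of $R_j$ around $S^1$. These data and the colors determine the shadow invariant $|L|$, cf.\ part \ref{appB} of the Appendix.

\begin{theorem}[Hahn]\label{main}
Let $L$ satisfy (NCP)' and (NH)', let $k\ge\cg$, and let $\lambda_1,\dots,\lambda_m\in\Lambda^k_+$. Then $\WLO_{rig}(L)$ is well-defined, and
$$\WLO_{rig}(L)=\frac{|L|}{|\emptyset|}.$$
\end{theorem}

\section{Oscillatory integrals on Euclidean spaces}
\label{sec3}

\begin{definition}[cf.\ Definition 4.2 in \cite{HaII}]\label{def}
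Let $S$ be a symmetric operator on a Euclidean space $V$, and let $d\mu(v)=e^{-\frac i2\langle v,Sv\rangle}dv$. Whenever the limit exists, one writes
$$\int_\sim f\,d\mu:=\lim_{\epsilon\to0}\Bigl(\frac\epsilon\pi\Bigr)^{\frac12\dim\ker S}\int_Vf(v)\,e^{-\epsilon|v|^2}d\mu(v).$$
\end{definition}

\begin{proposition}\label{prop}
Let $J:X\to\Xi$ be a linear map of rank $r$ between Euclidean spaces, and let $\det'J$ be the product of its non-zero singular values. On $X\oplus\Xi$ let $d\mu=e^{i\langle\xi,Jx\rangle}dx\,d\xi$. Suppose that $F:X\to\bC$ is bounded, continuous, and periodic under a lattice $\Gamma_0$ of full rank in $\ker J$. Then for every $x_0\in X$
\begin{equation}\label{eqInv}
\int_\sim F(x)\,e^{-i\langle\xi,Jx_0\rangle}\,d\mu=\frac{(2\pi)^r}{\det'J}\int_{\ker J/\Gamma_0}F(x_0+z)\,dz,
\end{equation}
where the torus $\ker J/\Gamma_0$ has total measure $1$. In particular, if $J$ is bijective, then $\int_\sim F\,d\mu=(2\pi)^r|\det J|^{-1}F(0)$ for every bounded continuous $F$.
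\end{proposition}

\begin{proof}
Neither side changes if an element of $\ker J$ is added to $x_0$, so we may assume $x_0\in X_1:=(\ker J)^\perp$. Let $q:=\dim\ker J$. The operator $S$ belonging to $d\mu$ has kernel $\ker J\oplus(\Image J)^\perp$, of dimension $q+\dim\Xi-r$. The integral over $\xi$ is
$$\int_\Xi e^{-\epsilon|\xi|^2+i\langle\xi,J(x-x_0)\rangle}d\xi=(\pi/\epsilon)^{\frac12\dim\Xi}\,e^{-|J(x-x_0)|^2/4\epsilon}.$$
Substitute $x=x_0+z+\sqrt\epsilon\,u$ with $z\in\ker J$ and $u\in X_1$. The expression under the limit in Definition \ref{def} becomes
$$\pi^{r/2}\int_{X_1}e^{-|Ju|^2/4-\epsilon|x_0+\sqrt\epsilon u|^2}\Bigl[\Bigl(\frac\epsilon\pi\Bigr)^{q/2}\int_{\ker J}e^{-\epsilon|z|^2}F(x_0+z+\sqrt\epsilon\,u)\,dz\Bigr]du .$$
The bracket is bounded by $\sup|F|$. For fixed $u$ we have $F(x_0+z+\sqrt\epsilon u)\to F(x_0+z)$ uniformly in $z$, by periodicity. Moreover, the Gaussian averages of a continuous periodic function tend to its mean: this is clear for characters and follows in general by uniform approximation. So the bracket tends to the torus integral in Eq.~\eqref{eqInv}. Now use dominated convergence and $\pi^{r/2}\int_{X_1}e^{-|Ju|^2/4}du=(2\pi)^r/\det'J$.
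\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec4}

We evaluate Eq.~\eqref{eqWLO} from the inside out. Each step also proves that the limit it computes exists.

\begin{convention}
We write $\sim$ for equality up to a positive factor which depends only on $G$, $k$, $N$, $\cK$ and $\sigma_0$.
\end{convention}

\setcounter{subsection}{-1}
\subsection{Some preparations}

The rungs of a ribbon are either all horizontal or all vertical. In the second case all its faces collapse under projection, which (NCP)' excludes. So $R_j$ consists of one horizontal face over each face of the $j$-th annulus, together with some vertical faces over rungs of the annulus. Since the annuli are embedded and disjoint, we have the following local picture (cf.\ Fig.~\ref{fig}).

\begin{description}
\item[(M)] Let $x$ be a midpoint on the $j$-th annulus. Exactly one rung $r_x$ ends at $x$. Of the four faces at $x$, exactly the two adjacent to $r_x$ belong to an annulus. Their other two sides at $x$ are therefore the halves of a single long edge $e_x$, which we orient along the ribbon. When $r_x$ is oriented from $Y_j^-$ to $Y_j^+$, it is a half of $e_x^*$.
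\end{description}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!20] (-1,0) rectangle (1,1);
\draw (-1,-1) rectangle (1,1);
\draw (0,-1)--(0,0);
\draw[very thick,->] (-1,0)--(1,0) node[right]{$e_x$};
\draw[very thick,->] (0,0)--(0,1) node[above]{$r_x$};
\draw[dashed,->] (-1.7,0.5)--(1.5,0.5) node[right]{$c_j$};
\fill (0,0) circle (1.8pt);
\node[below left] at (0,0) {$x$};
\node at (-1.4,0.85) {$Y_j^+$};
\node at (-1.4,0.15) {$Y_j^-$};
\end{tikzpicture}
\caption{The four faces at a midpoint $x\in Y_j^-$ on the $j$-th annulus (shaded).}
\label{fig}
\end{figure}

By (NH)' each $c_j$ separates $\Sigma$. Hence the connected graph which has the regions as vertices, and an edge joining $Y_j^+$ to $Y_j^-$ for each $j$, is a tree. Let $Y_0$ be the region containing $\sigma_0$. We use the tree in the following form.

\begin{description}
\item[(T)] A map $Y\mapsto g_Y$ from the regions to a group is determined by $g_{Y_0}$ and the $m$ quotients $g_{Y_j^+}^{-1}g_{Y_j^-}$, and these can be prescribed freely.
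\end{description}

Call $B\in C^0(q\cK,\ct)$ a \emph{step function} if it takes a single value $B_Y$ on the vertices in each region $Y$, and write $B_j^\pm:=B_{Y_j^\pm}$. Note that every region contains a vertex.

For $A\in\cA^\perp_c$ and $B\in\cB_0$ all exponents in Eq.~\eqref{eqHol} lie in $\ct$. Hence
$$\Hol^{disc}_{R_j}(A,B)=\exp\bigl(\Psi_j(A)+\Phi_j(B)\bigr),$$
where the linear maps $\Psi_j$ and $\Phi_j$ are the sums of the exponents over the horizontal and over the vertical faces of $R_j$. Finally, let $\eta(x):=-1$ for midpoints and $\eta(x):=1$ for the other vertices of $q\cK$.

\begin{lemma}\label{lem}
Let $B$ be a step function, $A\in\cA^\perp_c$, and $Y$ a region. Then:
\begin{enumerate}
\item[i)] $B\in\cB_0$ and $\Phi_j(B)=\frac12n_j(B_j^++B_j^-)$;
\item[ii)] $\ll\star A,dB\gg\ =-\sum_j\langle B_j^+-B_j^-,\Psi_j(A)\rangle$;
\item[iii)] $\sum_{x\in Y}\eta(x)=\chi(Y)$, the Euler characteristic of $Y$.
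\end{enumerate}
\end{lemma}

\begin{proof}
i) $B$ is constant on each face outside the annuli, and so on the faces at $\sigma_0$. On a face of the $j$-th annulus both diagonal sums equal $B_j^++B_j^-$. A vertical face of $R_j$ contributes $\pm\frac1{2N}(B_j^++B_j^-)$ to $\Phi_j(B)$, and the signs add up to $Nn_j$.

ii) The cochain $dB$ vanishes off the rungs. Sort the edges by the midpoint they contain. By (M), a midpoint $x$ on the $j$-th annulus contributes $A(e_x)$ to $\Psi_j(A)$, and it contributes $\langle(\star A)(e_x^*),B_j^+-B_j^-\rangle$ to the left-hand side. Since $e_x^{**}$ is $e_x$ reversed, $(\star A)(e_x^*)=-A(e_x)$.

iii) $Y$ deformation retracts, along the rungs, onto the subcomplex $Z$ formed by the closed cells of $q\cK$ contained in $Y$. By (M), a midpoint in $Y$ lies either on $4$ edges and $4$ faces of $Z$ or on $3$ edges and $2$ faces of $Z$. Every edge contains one midpoint and every face two, and $4-\frac42=3-\frac22=2$. So in $Z$ we have $\#\text{edges}-\#\text{faces}=2\,\#\text{midpoints}$. Thus $\chi(Z)=\#\text{vertices}-2\,\#\text{midpoints}$, as claimed.
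\end{proof}

\subsection{Step 1: The integration over $\check\cA^\perp$}

Fix $A_c$ and $B$. Because of the cutoff we may assume that $B$ takes values in $\ct_{reg}$. For a midpoint $x$ outside the annuli let $e_x$ be either long edge through $x$. Then $\check\cA^\perp=X\oplus\Xi$, where $X$ consists of the fields supported on the edges $e_x$ and $\Xi$ of those supported on the edges $e_x^*$. Write $\check A=a+\xi$ accordingly.

By (M), \emph{the function $W_L(a+\xi+A_c,B)$ does not depend on $\xi$}. It is continuous in $a$, and it is bounded because $G$ is compact.

Let $e$ be an edge of $K_1$ with midpoint $x$, and let $U=U_{B(x)}$. On the pair $(\check A(e),\check A(e^*))\in H\oplus H$ the operator $\star L^{(N)}(B)$ acts by
$$N\begin{pmatrix}0&1-U^{-1}\\1-U&0\end{pmatrix}.$$
So it is symmetric and interchanges $X$ and $\Xi$. Therefore $S^{disc}_{CS}(a+\xi,B)=\ \ll\xi,Ja\gg$ with $J:=2\pi k\star L^{(N)}(B)|_X$. The two non-zero blocks are transposes of each other, so for any choice of the $e_x$
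$$|\det J|\sim\prod_{x\text{ midpoint}}\bigl|\det(1-U_{B(x)})|_H\bigr| .$$
Now $H$ is the sum of $\Map(\bZ_N,\ck)$ and the space of $\ct$-valued maps with sum zero. On the latter, $1-U_b$ is invertible and independent of $b$. On the former, diagonalizing the shift $t\mapsto t+1$ shows that its determinant is
$$\prod_{\zeta^N=1}\det\bigl(1_\ck-\zeta e^{\ad(b)/N}|_\ck\bigr)=\det\bigl(1_\ck-e^{\ad(b)}|_\ck\bigr)=\delta(b)^2 .$$
Hence $J$ is bijective, and Proposition \ref{prop} gives
\begin{equation}\label{eqStep1}
\int_\sim W_L(\check A+A_c,B)\,e^{iS^{disc}_{CS}(\check A,B)}D\check A\ \sim\ W_L(A_c,B)\prod_{x\text{ midpoint}}\delta(B(x))^{-2}.
\end{equation}

\subsection{Step 2: The integration over $\cA^\perp_c\oplus\cB_0$}

This time define $J:\cB_0\to\cA^\perp_c$ by
$$\ll A_c,JB\gg\ =S^{disc}_{CS}(A_c,B)=2\pi k\ll\star A_c,dB\gg .$$
We claim that $\ker J$ is the space $\ct$ of constant functions. Indeed, $JB=0$ means that $B$ has equal values at the two ends of every long edge. Then $B$ is constant on the vertices of $K_1$ and on those of $K_2$. After subtracting a constant, $B$ vanishes on a face at $\sigma_0$, and hence on all these vertices. As $B$ is affine, it now has opposite values at the two midpoints of any face. Adjacent faces share a midpoint and $\Sigma$ is connected, so $B=0$.

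For $\alpha=(\alpha_1,\dots,\alpha_m)\in\Lambda^m$ there is, by (T), a unique step function $B_\alpha$ with $B_\alpha(\sigma_0)=0$ and jumps $(B_\alpha)_j^+-(B_\alpha)_j^-=\alpha_j/k$. By parts i) and ii) of Lemma \ref{lem}, it lies in $\cB_0$ and satisfies
$$2\pi\sum_j\langle\alpha_j,\Psi_j(A_c)\rangle=-\ll A_c,JB_\alpha\gg .$$
Insert Eq.~\eqref{eqStep1} into Eq.~\eqref{eqWLO} and expand each trace into weights. Up to $\sim$, the function to be integrated against $e^{i\ll A_c,JB\gg}DA_c\,DB$ becomes the finite sum
$$\sum_{\alpha\in\Lambda^m}F_{s,\alpha}(B)\,e^{-2\pi ik\langle y,B(\sigma_0)\rangle}\,e^{-i\ll A_c,JB_\alpha\gg},$$
where
\begin{equation}\label{eqF}
F_{s,\alpha}(B):=\prod_x1^{(s)}(B(x))\,\delta(B(x))^{\eta(x)}\ \prod_jm_{\lambda_j}(\alpha_j)\,e^{2\pi i\langle\alpha_j,\Phi_j(B)\rangle}.
\end{equation}
The functions $1^{(s)}\delta^{\pm1}$, extended by zero, are smooth and $\Gamma$-periodic on $\ct$. So $F_{s,\alpha}$ is smooth and bounded. Adding a constant $\gamma\in\Gamma$ to $B$ changes neither $F_{s,\alpha}(B)$ nor $e^{-2\pi ik\langle y,B(\sigma_0)\rangle}$, because $\Phi_j(\gamma)=n_j\gamma$ and $\alpha_j,y\in\Lambda$. Thus Proposition \ref{prop} applies with $\Gamma_0=\Gamma$ and $x_0=B_\alpha$. Up to $\sim$, the outer integral in Eq.~\eqref{eqWLO} equals
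\begin{equation}\label{eqStep2}
\sum_{\alpha\in\Lambda^m}\int_{\ct/\Gamma}F_{s,\alpha}(B_\alpha+b)\,e^{-2\pi ik\langle y,b\rangle}\,db .
\end{equation}

\subsection{Step 3: The sum over $y$ and the limit $s\to0$}

A smooth function $f$ on $\ct/\Gamma$ has an absolutely convergent Fourier series $\sum_{\mu\in\Lambda}\hat f(\mu)e^{2\pi i\langle\mu,b\rangle}$. Averaging over the finite subgroup $(\frac1k\Lambda)/\Gamma$ kills all terms except those with $\mu\in k\Gamma$. So the average of $f$ over this subgroup is $\sum_{y\in\Gamma}\hat f(ky)$. Applying this to Eq.~\eqref{eqStep2} we get
$$\WLO^{disc}_{rig}(L)\sim\lim_{s\to0}\sum_{\alpha\in\Lambda^m}\ \sum_{b\in(\frac1k\Lambda)/\Gamma}F_{s,\alpha}(B_\alpha+b).$$
Only a fixed finite set of terms contributes. So the limit exists, and it replaces $1^{(s)}$ by $1_{\ct_{reg}}$.

Here $B=B_\alpha+b$ runs once through the step functions with values in $\frac1k\Lambda$, modulo constants in $\Gamma$, and $\alpha_j=kB_j^+-kB_j^-$. Put $\vartheta(b):=e^{\pi ik\langle b,b\rangle}$. By Lemma \ref{lem} i),
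$$\prod_je^{2\pi i\langle\alpha_j,\Phi_j(B)\rangle}=\prod_j\bigl(\vartheta(B_j^+)/\vartheta(B_j^-)\bigr)^{n_j}=\prod_Y\vartheta(B_Y)^{\gleam(Y)} .$$
Together with Lemma \ref{lem} iii) this gives
\begin{equation}\label{eqStep3}
\WLO^{disc}_{rig}(L)\sim\sum_B\ \prod_Y\delta(B_Y)^{\chi(Y)}\vartheta(B_Y)^{\gleam(Y)}\prod_jm_{\lambda_j}(kB_j^+-kB_j^-).
\end{equation}
The sum is over the step functions with values in $\ct_{reg}\cap\frac1k\Lambda$, modulo constants in $\Gamma$.

\subsection{Step 4: Comparison with the shadow invariant}

By (L2) in part \ref{appA} of the Appendix we can write uniquely $B_Y=w_Yp_Y$ with $w_Y\in\Waff$ and $p_Y\in P\cap\frac1k\Lambda$. Each class modulo $\Gamma$ has exactly one representative with $w_{Y_0}\in\cW$. By (T), we may therefore sum independently over the $p_Y$, over $w_{Y_0}\in\cW$, and over the elements $\tau_j:=w_{Y_j^+}^{-1}w_{Y_j^-}\in\Waff$.

By (L3) we have $\vartheta(B_Y)=\vartheta(p_Y)$ and $\delta(B_Y)=\sgn(w_Y)\delta(p_Y)$. Since $m_{\lambda_j}$ is invariant under the linear part of $w_{Y_j^+}$,
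$$m_{\lambda_j}(kB_j^+-kB_j^-)=m_{\lambda_j}(kp_{Y_j^+}-k\,\tau_jp_{Y_j^-}).$$
Each $Y$ is an orientable surface, so $\chi(Y)$ has the parity of its number of boundary circles. Hence
$$\prod_Y\sgn(w_Y)^{\chi(Y)}=\prod_j\sgn(w_{Y_j^+})\sgn(w_{Y_j^-})=\prod_j\sgn(\tau_j).$$
So the right-hand side of Eq.~\eqref{eqStep3} equals
$$|\cW|\sum_{(p_Y)}\prod_Y\delta(p_Y)^{\chi(Y)}\vartheta(p_Y)^{\gleam(Y)}\prod_j\Bigl(\sum_{\tau\in\Waff}\sgn(\tau)\,m_{\lambda_j}(kp_{Y_j^+}-k\,\tau p_{Y_j^-})\Bigr).$$
Substitute $\varphi(Y):=kp_Y-\rho$, which runs through $\Lambda^k_+$ by (L4). By the definitions in part \ref{appB} of the Appendix, the $j$-th bracket is $N^{\varphi(Y_j^-)}_{\lambda_j\varphi(Y_j^+)}$, and
$$\delta(p_Y)=\delta(\rho/k)\dim(\varphi(Y)),\qquad\vartheta(p_Y)=\vartheta(\rho/k)\,e^{\frac{\pi i}k\langle\varphi(Y),\varphi(Y)+2\rho\rangle}.$$
Since $\sum_Y\chi(Y)=\chi(\Sigma)$ and $\sum_Y\gleam(Y)=0$, the whole expression is $|\cW|\,\delta(\rho/k)^{\chi(\Sigma)}\,|L|$.

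Finally, $k\ge\cg$ means that $\rho/k\in P$, and $\delta$ is positive on $P$. Thus
$$\WLO^{disc}_{rig}(L)\sim|L| .$$
The computation covers the empty link ($m=0$), with the same factor. As $|\emptyset|=\sum_{\lambda\in\Lambda^k_+}\dim(\lambda)^{\chi(\Sigma)}>0$, the quotient $\WLO_{rig}(L)$ is well-defined and equals $|L|/|\emptyset|$. \qed

\section{Discussion}
\label{sec5}

\begin{enumerate}
\item We used (NH)' only to know that each $c_j$ separates $\Sigma$, and we did not use the condition $\lambda_j\in\Lambda^k_+$. So the theorem holds for null-homologous annuli (the setting of \cite{dHH}), and for arbitrary colors if Eq.~\eqref{eqN} is used for all $\mu\in\Lambda_+$. The proof also applies unchanged to a product of simple groups, if the conditions involving $\theta$ and $\cg$ are imposed on each factor.

\item In Sec.~5.4 of \cite{HaII} Poisson summation is applied on an open fundamental parallelepiped $Q$ of $\Gamma$, on the grounds that $\partial Q$ misses $\ct_{reg}$. This is true for $SU(2)$ but not in general. For $SU(3)$ and the basis of simple coroots, the point $t\check\alpha_1\in\partial Q$ is regular for $0<t<\frac12$. The question does not arise in Step 3 above, which works on the torus $\ct/\Gamma$.

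\item Step 1 needs only that the link never runs along two mutually dual edges. This fails at crossings (cf.\ Sec.~6 in \cite{HaII}), and we make no claim about that case.
\end{enumerate}

\appendix

\section{Appendix: Lie theoretic notation}
\label{appA}

Let $\cG$ be the Lie algebra of $G$ and $\ct$ that of a maximal torus. The invariant scalar product $\langle\cdot,\cdot\rangle$ on $\cG$ is normalized so that short coroots have squared length $2$. It identifies $\ct^*$ with $\ct$, and $\ck$ is the orthogonal complement of $\ct$ in $\cG$. Further:
\begin{itemize}
\item $\cR_+$ is the set of positive real roots, $\rho$ is their half sum, $\theta$ is the highest root, and $\cg=1+\langle\theta,\rho\rangle$. The eigenvalues of $\ad(b)$ on $\ck\otimes\bC$ are $\pm2\pi i\langle\alpha,b\rangle$, $\alpha\in\cR_+$.
\item $\Gamma=\ker(\exp|_\ct)$ is the coroot lattice. Its dual $\Lambda$ is the weight lattice, and $\Lambda_+$ is the set of dominant weights. We set $\Lambda^k_+=\{\lambda\in\Lambda_+\mid\langle\lambda,\theta\rangle\le k-\cg\}$.
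\item $\cW$ is the Weyl group and $\Waff=\Gamma\ltimes\cW$ the group generated by $\cW$ and the translations in $\Gamma$. For $w\in\Waff$, $\sgn(w)$ is the determinant of the linear part of $w$.
\item $m_\lambda:\Lambda\to\bN_0$ gives the weight multiplicities of the irreducible representation with highest weight $\lambda$. It is $\cW$-invariant and finitely supported, and the character at $\exp(b)$ is $\sum_\alpha m_\lambda(\alpha)e^{2\pi i\langle\alpha,b\rangle}$.
\item $\ct_{reg}=\{b\in\ct\mid\langle\alpha,b\rangle\notin\bZ\text{ for all }\alpha\in\cR_+\}$. The fundamental alcove is $P=\{b\in\ct\mid\langle\theta,b\rangle<1,\ \langle\alpha,b\rangle>0\text{ for all }\alpha\in\cR_+\}$.
\end{itemize}
We use the following standard facts, cf.\ Chapters V and VI in \cite{BtD}.
\begin{description}
\item[(L1)] $\rho\in\Lambda$, $\Gamma\subset\Lambda$, and $\langle\gamma,\gamma\rangle\in2\bZ$ for $\gamma\in\Gamma$. (Coroots have squared length $2$, $4$ or $6$, and $\langle\check\alpha,\check\beta\rangle=\frac12\langle\check\alpha,\check\alpha\rangle\langle\alpha,\check\beta\rangle\in\bZ$.)
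\item[(L2)] The map $\Waff\times P\to\ct_{reg}$, $(w,p)\mapsto wp$, is bijective. By (L1), $\Waff$ preserves $\frac1k\Lambda$.
\item[(L3)] For $w\in\Waff$ we have $\delta(wb)=\sgn(w)\delta(b)$ for all $b\in\ct$, and $\vartheta(wb)=\vartheta(b)$ for all $b\in\frac1k\Lambda$. (For $w\in\cW$ these are the antisymmetry of the Weyl denominator and the invariance of the norm. Translation by $\gamma\in\Gamma$ multiplies $\delta$ by $(-1)^{2\langle\rho,\gamma\rangle}$ and $\vartheta$ by $e^{2\pi i\langle kb,\gamma\rangle+\pi ik\langle\gamma,\gamma\rangle}$. Both factors are $1$ by (L1).)
\item[(L4)] The map $p\mapsto kp-\rho$ is a bijection from $P\cap\frac1k\Lambda$ onto $\Lambda^k_+$. (The strictly dominant weights are those in $\Lambda_++\rho$, and $\langle\Lambda,\theta\rangle\subset\bZ$.)
\end{description}

\section{Appendix: Turaev's shadow invariant}
\label{appB}

We state the formula from Appendix B of \cite{HaII} for links satisfying (NCP)' and (NH)', in the notation of Sec.~\ref{subsec2.5}. (We cut $\Sigma$ along the core curves of the annuli. Cutting along a boundary curve of each annulus instead changes the regions only by an isotopy.) The gleam of a region is
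$$\gleam(Y):=\sum_{j:\,Y_j^+=Y}n_j-\sum_{j:\,Y_j^-=Y}n_j .$$
For $\tau\in\Waff$ let $\tau*\lambda:=k\,\tau\bigl((\lambda+\rho)/k\bigr)-\rho$. For $\lambda,\mu,\nu\in\Lambda^k_+$ set
\begin{equation}\label{eqN}
\dim(\lambda):=\frac{\delta((\lambda+\rho)/k)}{\delta(\rho/k)},\qquad
N^\lambda_{\mu\nu}:=\sum_{\tau\in\Waff}\sgn(\tau)\,m_\mu(\nu-\tau*\lambda).
\end{equation}
Then, with $\varphi$ running through all maps from the set of regions to $\Lambda^k_+$,
\begin{equation}
|L|=\sum_\varphi\ \prod_{j=1}^mN^{\varphi(Y_j^-)}_{\lambda_j\varphi(Y_j^+)}\ \prod_Y\dim(\varphi(Y))^{\chi(Y)}\Bigl(e^{\frac{\pi i}k\langle\varphi(Y),\varphi(Y)+2\rho\rangle}\Bigr)^{\gleam(Y)} .
\end{equation}

\end{document}
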